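\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caO}{\mathcal{O}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Xiao's conjecture for general fibred surfaces of given Clifford index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the modified Xiao conjecture $q_f\le g/2+1$ for non-isotrivial fibrations of genus $g\ge 280$ whose general fibre is a Brill--Noether general cover of the line, of any degree $d\ge 4$. This includes the general fibrations of every Clifford index $c_f\ge 2$. The main tool applies to all non-isotrivial fibrations with $q_f>(g+1)/2$: a divisor $D$ of degree less than $2g-2$ that minimally supports the deformation of a very general fibre satisfies $(\deg D)^2<32\,g\dim|D|$.
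\end{abstract}

\section{Introduction}

A basic question on fibred surfaces is how much of the Jacobian of a fibre can stay fixed while the fibre moves. Let $f:S\to B$ be a non-isotrivial fibration of genus $g$. The dimension of the fixed part is the relative irregularity $q_f=q(S)-g(B)$. Xiao proved that $q_f\le (5g+1)/6$ in general \cite{X1}, and that
\begin{equation}\label{xiao}
q_f\le \frac{g+1}{2}
\end{equation}
if $B=\mP^1$ \cite{X2}. He conjectured (\ref{xiao}) for every base. After the counterexamples of Pirola \cite{Pir} and of Albano and Pirola \cite{AP}, Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN} proposed the following version.

\begin{conj}[modified Xiao conjecture]\label{conj}
Every non-isotrivial fibration satisfies $q_f\le \frac g2+1$.
\end{conj}

The main result of \cite{BGN} is the inequality $q_f\le g-c_f$, where $c_f$ is the Clifford index of the general fibre. Gonz\'alez-Alonso, Stoppino and Torelli \cite{GST} extended it to the rank $u_f\ge q_f$ of the flat unitary summand of $f_*\omega_{S/B}$. This inequality gives the conjecture when $c_f$ takes its maximal value, and for no other value. The conjecture is also known for hyperelliptic fibres \cite{Cai} and for plane quintics \cite{FNP}.

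In this article we treat the Clifford indices in between. We call a cover $C\to\mP^1$ \emph{Brill--Noether general} if the direct images of the line bundles on $C$ have exactly the splitting types predicted by the dimension count (Definition \ref{df-BN}). By a theorem of H.~Larson \cite{Lar}, this explicit condition holds on a dense Zariski-open subset of each Hurwitz space. Our main result is the following.

\begin{thm}\label{main}
Let $f$ be a non-isotrivial fibration of genus $g\ge 280$ whose general fibre is a Brill--Noether general cover of $\mP^1$ of degree $d\ge 4$. Then
\[
q_f\le u_f\le \frac g2+1 .
\]
\end{thm}

No relation between $d$ and $g$ is required. A general $d$-gonal curve has Clifford index $d-2$ \cite{Bal}, so we obtain:

\begin{cor}
Let $g\ge 280$ and $2\le c\le\lfloor\frac{g-1}{2}\rfloor$. The $(c+2)$-gonal locus of $\caM_g$ has a dense Zariski-open subset $U$, consisting of curves of Clifford index $c$, such that Conjecture \ref{conj} holds whenever the general fibre lies in $U$.
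\end{cor}

The proof rests on a result that makes no assumption on the fibres. It concerns the divisors supporting the first-order deformation of a fibre, whose definition is recalled in Section \ref{prel}.

\begin{thm}\label{support}
Let $f$ be a non-isotrivial fibration with $u_f>\frac{g+1}{2}$, and let $C$ be a very general fibre. If the deformation of $C$ is minimally supported on a divisor $D$ with $\deg D<2g-2$, then
\[
(\deg D)^2<32\,g\,r(D).
\]
\end{thm}

Under these hypotheses $D$ was known not to be rigid, by the Castelnuovo--de Franchis theorem \cite{GA,BGN,GST}. Theorem \ref{support} says how much it has to move. It has two further consequences. The first is that pencils can be ignored when checking that the Clifford index is maximal.

\begin{thm}\label{nets}
Let $f$ be a non-isotrivial fibration of genus $g\ge 500$. Suppose that every line bundle on the general fibre with $h^0\ge3$ and $h^1\ge 3$ has Clifford index greater than $\frac{g-3}{2}$. Then $q_f\le u_f\le \frac g2+1$.
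\end{thm}

The second is that general fibrations of large even genus satisfy Xiao's original bound (\ref{xiao}). In odd genus the two conjectures coincide.

\begin{thm}\label{orig}
Let $f$ be a non-isotrivial fibration of even genus $g\ge124$. Suppose that on the general fibre $C$ every line bundle satisfies $h^0\cdot h^1\le g$, and that for some pencil $N$ of degree $\frac g2+1$ the map
\[
\Sym^2H^0(\omega_C\otimes N^{-1})\longrightarrow H^0(\omega_C^2\otimes N^{-2})
\]
is surjective. Then $q_f\le u_f\le \frac g2$.
\end{thm}

These two conditions hold for a general curve, by the Brill--Noether theorem and a result of Voisin \cite{Voi}. We do not prove Conjecture \ref{conj} for arbitrary fibres; Remark \ref{limits} explains why the method cannot do so.

To prove Theorem \ref{support} we regard the supporting divisor as the tangency locus of a foliation. If $r(D)$ is small, many flat forms vanish on the leaves to high order along $C$. These forms give a birational model of $C$ that is too singular for Castelnuovo's bound. For Theorem \ref{main} we produce a supporting divisor from a pencil of degree about $g/2$ that is independent of the given cover. Brill--Noether generality and a trace argument then force $r(D)\le 2$ and $\deg D>g/3$.

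Several ideas come from earlier work. The base-point-free pencil trick is a standard tool for rank two bundles with canonical determinant, whose relation with pencils goes back to Voisin \cite{Voi} and Mukai. Higher-order conditions on flat forms appear in \cite{GT}, and second-order conditions on deformations of small rank in \cite{CFP}. The fact that a special linear series persists along the family was exploited for plane curves in \cite{FNP}.

\medskip

\textbf{Basic assumptions and notation:} We work over $\mC$. Throughout, $f:S\to B$ is a non-isotrivial fibration of genus $g\ge2$ from a smooth projective surface to a smooth projective curve, and $u=u_f$. A fibre is \emph{very general} if it lies over the complement of a suitable countable subset of $B$. For a divisor $D$ on a curve we write $r(D)=h^0(D)-1$ and $\Cliff(D)=\deg D-2r(D)=g+1-h^0(D)-h^1(D)$.

\section{Preliminaries}\label{prel}

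\subsection{Infinitesimal deformations}

Let $C$ be a smooth fibre and $t$ a local coordinate on $B$. The Kodaira--Spencer class $\xi\in H^1(C,T_C)$ is the class of the extension
\[
0\longrightarrow\caO_C\stackrel{dt}{\longrightarrow}E\longrightarrow\omega_C\longrightarrow0,\qquad E=\Omega^1_{S|C}.
\]
It is non-zero for a general fibre. As in \cite{BGN}, $\xi$ is \emph{supported} on an effective divisor $D$ if the inclusion $\omega_C(-D)\subset\omega_C$ lifts to $E$. It is \emph{minimally supported} on $D$ if, in addition, no $D'<D$ supports it. In that case the lifting is a subbundle of $E$ \cite[proof of Theorem 2.4]{BGN}.

Conversely, let $L\subset E$ be a line subbundle of positive degree and put $M=E/L$. The nowhere vanishing section $dt$ does not lie in $L$, so its image in $M$ has a divisor of zeros $D$. We have $M=\caO_C(D)$, and $L$ maps isomorphically onto $\omega_C(-D)$. In particular $D\neq0$ if $\xi\ne0$.

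\begin{lem}\label{trick}
If $N$ is a line bundle on $C$ generated by two sections, then
\[
h^0(E\otimes N^{-1})\ge h^0(E)-\deg N .
\]
\end{lem}

\begin{proof}
The exact sequence $0\to E\otimes N^{-1}\to E^{\oplus2}\to E\otimes N\to0$ gives $2h^0(E)\le h^0(E\otimes N^{-1})+h^0(E\otimes N)$. Since $E^\vee\otimes\omega_C\cong E$, Riemann--Roch gives $h^0(E\otimes N)=2\deg N+h^0(E\otimes N^{-1})$.
\end{proof}

\subsection{Fibred surfaces}\label{fibred}

Let $\Delta\subset B$ be a disc of regular values with coordinate $t$. Put $X=f^{-1}(\Delta)$ and $C_t=f^{-1}(t)$. There is a $u$-dimensional space $V$ of \emph{closed} holomorphic $1$-forms on $X$ that restricts injectively to every fibre \cite{PT}. Indeed, a flat section $\omega_t$ of the unitary summand has constant periods, so the differential of $\int_{o(t)}^x\omega_t$, for a section $o$ of $X\to\Delta$, is a single-valued form on $X$. A reader interested only in $q_f$ may use global forms on $S$ and read $q_f$ for $u$.

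It follows that for every line subbundle $L\subset E$ with quotient $M$,
\begin{equation}\label{sections}
h^0(L)+h^0(M)\ge h^0(E)\ge u+1 .
\end{equation}

\begin{lem}\label{spread}
Let $C$ be a very general fibre. Every line subbundle $L\subset E$ extends to a line subbundle $\caL\subset\Omega^1_X$ over some disc $\Delta$. If a finite map $\pi:C\to\mP^1$ is also given, we can extend $L$ and $\pi$ together so that the splitting type of $\pi_*\big((\Omega^1_X/\caL)_{|C_t}\big)$ is independent of $t$.
\end{lem}

\begin{proof}
The subbundles, and the pairs $(L,\pi)$ with a given splitting type, are parametrized by countably many schemes of finite type over $B$. These are locally closed subsets of relative Quot schemes, or of their fibre products with relative Hom schemes. By generic smoothness, each is a finite union of strata that are either smooth over $B$ or mapped to a point. A point lying over a very general point of $B$ belongs to a stratum of the first kind, and so lies on a local holomorphic section.
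\end{proof}

Let $\caL\subset\Omega^1_X$ be a line subbundle of positive degree on the fibres. Put $\caM=\Omega^1_X/\caL$, let $s\in H^0(X,\caM)$ be the image of $dt$, and let $\caD$ be the divisor of $s$. The restrictions $D_t=\caD_{|C_t}$ have a constant degree $\delta$, with $0<\delta<2g-2$.

\begin{df}\label{df-m}
We denote by $m=m(\caL)$ the generic rank of the natural map
\[
\epsilon:V\otimes\caO_\Delta\longrightarrow f_*\caM/\caO_\Delta\, s .
\]
\end{df}

By semicontinuity, $m\le r(D_t)$ for every $t$.

\subsection{Covers of the line}

Let $\pi:C\to\mP^1$ have degree $d$. The \emph{splitting type} of a line bundle $L$ on $C$ is the sequence $\vec e=(e_1\ge\dots\ge e_d)$ such that $\pi_*L\cong\bigoplus\caO_{\mP^1}(e_i)$. Its expected codimension in the Picard variety is
\[
\mu(\vec e)=\sum_{i<j}\max\{0,e_i-e_j-1\}.
\]

\begin{df}\label{df-BN}
The cover $\pi$ is \emph{Brill--Noether general} if the splitting types of the line bundles on $C$ are exactly the sequences $\vec e$ with $\mu(\vec e)\le g$.
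\end{df}

\begin{thm}[{\cite[Theorem 1.2]{Lar}}]
A general cover of degree $d$ and genus $g$ is Brill--Noether general.
\end{thm}

The number of indices with $e_i\ge0$ is the dimension of the span of $H^0(L)$ over the function field $\mC(\mP^1)$. By duality, the number of indices with $e_i\le-2$ is the corresponding dimension for $\omega_C\otimes L^{-1}$.

\begin{lem}\label{BN}
Let $\pi$ be Brill--Noether general of degree $d\ge3$.
\begin{enumerate}
\item There is a base-point-free pencil of degree at most $\lceil g/2\rceil+1$ spanned by two sections that are independent over $\mC(\mP^1)$.
\item If both $L$ and $\omega_C\otimes L^{-1}$ have two sections that are independent over $\mC(\mP^1)$, then $h^0(L)+h^1(L)\le \frac g2+2$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first statement, take $\vec e=(0,0,e_3,\dots,e_d)$, where $e_3,\dots,e_d$ are negative, differ by at most one, and satisfy $\sum_{i\ge3}(-e_i-1)=\lfloor g/2\rfloor$. Then $\mu(\vec e)=2\lfloor g/2\rfloor\le g$, so this type occurs. A line bundle of this type has $h^0=2$ and $h^1=\lfloor g/2\rfloor$, hence degree $\lceil g/2\rceil+1$. Its moving part is the required pencil.

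For the second, suppose that $a\ge2$ entries of the type of $L$ are non-negative and $a'\ge2$ entries are at most $-2$. Write $h^i=h^i(L)$, so that $h^0\ge a$ and $h^1\ge2$. Summing $(e_i+1)+(-e_j-1)-1$ over the pairs with $e_i\ge0$ and $e_j\le-2$, we get
\[
g\ge a'h^0+ah^1-aa'=2(h^0+h^1)-4+(a'-2)(h^0-a)+(a-2)(h^1-2)\ge2(h^0+h^1)-4.\qedhere
\]
\end{proof}

\section{The size of a supporting divisor}

Theorem \ref{support} follows from Lemma \ref{spread}, the inequality $m\le r(D)$ and the next statement. We keep the notation of Section \ref{fibred}.

\begin{pro}\label{key}
Suppose that $u>\frac{g+1}{2}$. Then every line subbundle $\caL\subset\Omega^1_X$ of positive degree on the fibres satisfies $\delta^2<32\,g\,m$. In particular $m>0$.
\end{pro}

We may replace $\Delta$ by a small disc centred at a general point. Thus we assume that $\caD$ is a combination of disjoint sections, and we write $C=C_0$ and $D=D_0$.

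The target of $\epsilon$ is torsion-free, because $s$ is non-zero on every fibre. So we can split $V\otimes\caO_\Delta=\ker\epsilon\oplus\caO_\Delta^{\oplus m}$. For $j\ge1$, let $W_j\subset V$ be the space of forms whose component in $\caO_\Delta^{\oplus m}$ is divisible by $t^j$. Then
\begin{equation}\label{dimW}
\dim W_j\ge u-jm ,
\end{equation}
and every $\omega\in W_j$ can be written as
\begin{equation}\label{approx}
\omega-c(t)\,dt=\sigma+t^j\tau,\qquad \sigma\in H^0(X,\caL),\quad\tau\in H^0(X,\Omega^1_X),
\end{equation}
with $c$ holomorphic on $\Delta$.

We first describe these forms at a point of $D$. For a fixed $n\ge2$ and for $i\ge0$, put
\[
R_i=\mC\{\zeta^n\}+\zeta^{ni}\,\mC\{\zeta\}.
\]
This is a local subring of $\mC\{\zeta\}$ of codimension $i(n-1)$. If $z=\zeta^n$, the derivation $\partial=d/dz$ maps $R_i$ into $R_{i-1}$ for $i\ge1$.

\begin{lem}\label{local}
Let $x$ be a point of multiplicity $n-1\ge1$ in $D$. There is a local coordinate $\zeta$ on $C$ at $x$ such that, with $z=\zeta^n$, we have $\omega_{|C}\in R_{j-1}\,dz$ for all $j\ge1$ and all $\omega\in W_j$.
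\end{lem}

\begin{proof}
The subbundle $\caL$ defines a smooth foliation by curves. So near $x$ it is generated by $dz$, for a holomorphic function $z$ with $z(x)=0$. Choose coordinates $(\zeta,t)$ in which $\caD=\{\zeta^{n-1}=0\}$. Since $\caD$ is the divisor of $dz\wedge dt$, the derivative $\partial z/\partial\zeta$ is $\zeta^{n-1}$ times a unit. After multiplying $\zeta$ by a unit we get
\[
z=a(t)+\zeta^n .
\]
Here $a(0)=0$, and $a'(0)\ne0$ because $dz$ does not vanish at $x$. Hence $(z,\zeta)$ are also coordinates. In them, $t$ is $z-\zeta^n$ times a unit, and $C=\{z=\zeta^n\}$.

The left-hand side of (\ref{approx}) is closed; let $F(z,\zeta)$ be a local primitive. As $\sigma$ is a multiple of $dz$, we have $\partial F/\partial\zeta=(z-\zeta^n)^jG$ with $G$ holomorphic. Therefore
\[
F_{|C}=F(\zeta^n,0)+\int_0^\zeta(\zeta^n-\eta^n)^j\,G(\zeta^n,\eta)\,d\eta\ \in\ R_j ,
\]
and $\omega_{|C}=\partial(F_{|C})\,dz\in R_{j-1}\,dz$.
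\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We claim that every integer $j\ge2$ with $4jm\le\delta$ satisfies
\begin{equation}\label{claim}
\left(j+\tfrac52\right)\delta\le8g-9 .
\end{equation}
Granting this, $m$ cannot be zero, since $\delta>0$. Take $j=\lfloor\delta/(4m)\rfloor$. If $j\ge2$, then $\delta^2/(4m)<(j+1)\delta<8g$. If $j\le1$, then $\delta<8m$, and $\delta<2g$ gives $\delta^2<16gm$. So it suffices to prove (\ref{claim}).

Put $\ell=2g-2-\delta$ and $w=\dim W_j$. We identify $W_j$ with its restriction to $C$, which is a subspace of $H^0(\omega_C(-D))$. From (\ref{dimW}) and $2u\ge g+2$ we obtain
\begin{equation}\label{wl}
4w\ge\ell+6 .
\end{equation}
In particular $w\ge2$.

\medskip

\textit{Step 1: a system of cubic differentials.} Let $\Lambda\subset H^0(\omega_C^3)$ be spanned by the products and the Wronskians
\[
\omega_1\omega_2\omega_3,\qquad \omega_1^2\,d(\omega_2/\omega_1),\qquad\text{with }0\ne\omega_i\in W_j .
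\]
The products alone have at least $3w-2$ distinct vanishing orders at any given point, so $\dim\Lambda\ge3w-2$. At a point $x$ of $D$, write $\omega_i=\phi_i\,dz$ with $\phi_i\in R_{j-1}$, as in Lemma \ref{local}. The generators of $\Lambda$ become $\phi_1\phi_2\phi_3\,dz^3$ and $(\phi_1\partial\phi_2-\phi_2\partial\phi_1)\,dz^3$. Hence
\begin{equation}\label{Lambda}
\Lambda\subset R_{j-2}\,dz^3\quad\text{at }x .
\end{equation}
Since $dz$ generates $\omega_C(-D)$ at $x$, we may regard $\Lambda$ as a space of sections of $\omega_C^3(-3D)$, a line bundle of degree $3\ell$. Let $\sum b_x\,x$ be its base divisor as such, and put $b=\sum b_x$.

\medskip

\textit{Step 2: the map defined by $\Lambda$ is birational onto its image.} Otherwise it factors through a map $C\to C'$ of degree at least $2$, with $C'$ smooth. For independent $\omega_1,\omega_2\in W_j$, both $\omega_2/\omega_1$ and $d(\omega_2/\omega_1)/\omega_1$ are ratios of elements of $\Lambda$, so they are functions on $C'$. Thus every form in $W_j$ is the pull-back of a rational $1$-form on $C'$, which must be holomorphic. By Clifford's theorem, the moving part of the resulting series on $C'$ has degree at least $2(w-1)$. Pulling back gives $\ell\ge4(w-1)$, contrary to (\ref{wl}).

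So the image is a non-degenerate integral curve $\Gamma\subset\mP^{\nu}$ with normalization $C$, of degree $e=3\ell-b$, and $\nu\ge3w-3$.

\medskip

\textit{Step 3: the singularities of $\Gamma$.} Let $x$ have multiplicity $n-1\ge1$ in $D$. We show that the branch of $\Gamma$ at $x$ has delta invariant at least $(j-2)(n-1)-b_x$. This is trivial if $b_x\ge n(j-2)$. Otherwise (\ref{Lambda}) shows that $b_x=ni$ with $i<j-2$, and that $\Lambda\subset\zeta^{ni}R_{j-2-i}\,dz^3$. Some element of $\Lambda$ is $\zeta^{ni}dz^3$ times a unit of $R_{j-2-i}$. Dividing by it, we see that the local ring of the branch is contained in $R_{j-2-i}$. The latter has codimension $(j-2-i)(n-1)\ge(j-2)(n-1)-b_x$, as required.

The delta invariant of a singular point is at least the sum of those of its branches. Adding over the points of $D$, we get
\[
p_a(\Gamma)\ge g+(j-2)\delta-b .
\]

\textit{Step 4: Castelnuovo's bound.} By (\ref{wl}) we have $e\le12w-18<4(\nu-1)$. Castelnuovo's bound for the arithmetic genus of an integral curve \cite[Chapter 3]{Har} gives
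\[
p_a(\Gamma)\le\sum_{i\ge1}\max\{0,\ e-1-i(\nu-1)\}\le\left(\tfrac34+\tfrac24+\tfrac14\right)e=\tfrac32(3\ell-b).
\]
With Step 3 this yields $g+(j-2)\delta\le\frac92(2g-2-\delta)$, which is (\ref{claim}).
\end{proof}

\begin{rmk}\label{recover}
Suppose that $u>\frac{g+1}{2}$. A pencil computing the gonality of a very general fibre has degree at most $u$, so by Lemma \ref{trick} it lies in a line subbundle $L\subset E$. The corresponding divisor has $h^1(D)\ge2$. It has $h^0(D)\ge2$ by Proposition \ref{key}, and $\Cliff(D)\le g-u$ by (\ref{sections}). This recovers the inequality $u_f\le g-c_f$ of \cite{BGN,GST} without the Castelnuovo--de Franchis theorem.
\end{rmk}

\section{The Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $u>\frac g2+1$, that is, $2u\ge g+3$. Let $C$ be a very general fibre and $\pi:C\to\mP^1$ a Brill--Noether general cover of degree $d$. Put $A=\pi^*\caO_{\mP^1}(1)$.

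\medskip

\textit{Step 1: choice of the supporting divisor.} Let $N$ be the pencil of Lemma \ref{BN}(1). Its degree is at most $u$, so Lemma \ref{trick} and (\ref{sections}) give a non-zero map $N\to E$. Let $L$ be the saturation of its image, with quotient $M=\caO_C(D)$. Put
\[
\delta=\deg D,\qquad k=r(D),\qquad h=h^0(L)=h^1(M).
\]
By (\ref{sections}) we have $h+k\ge u$, so $h^0(L)+h^1(L)>\frac g2+2$. The bundle $L$ has two sections that are independent over $\mC(\mP^1)$. By Lemma \ref{BN}(2), $M$ does not. Therefore
\[
\pi_*M\cong\caO_{\mP^1}(k)\oplus\bigoplus_{i=2}^d\caO_{\mP^1}(-1-c_i),\qquad0\le c_2\le\dots\le c_d,\qquad\sum_{i=2}^dc_i=h .
\]
By Lemma \ref{spread}, we extend $L$ to $\caL$ and $\pi$ to a finite map $\pi:X\to\mP^1\times\Delta$, keeping this splitting type on all fibres. Proposition \ref{key} gives
\begin{equation}\label{dk}
1\le m\le k,\qquad\delta^2<32\,g\,k .
\end{equation}

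\textit{Step 2: $c_2\le1$.} Suppose that $c_2\ge2$. On each fibre, every section of $M\otimes A^2$ then comes from the first summand, so it is $s$ times a rational function on $\mP^1$.

Let $y$ be an affine coordinate on $\mP^1$. Let $v$ be the meromorphic vector field on $X$ that is annihilated by $\caL$ and satisfies $dt(v)=1$. The image in $\caM$ of any $1$-form $\alpha$ is $\alpha(v)\,s$. We apply this to $dy$, which has a double pole along $y=\infty$, and to a form $\omega\in V$. It follows that the meromorphic functions $\lambda=dy(v)$ and $\phi=\omega(v)$ descend to $\mP^1\times\Delta$. In particular, $v$ is the lift of $\bar v=\partial_t+\lambda\,\partial_y$.

The trace $\Tr_\pi\omega$ is a holomorphic $1$-form on $\mP^1\times\Delta$, so it equals $c(t)\,dt$ for some function $c$. Evaluating on $\bar v$ gives
\[
c(t)=(\Tr_\pi\omega)(\bar v)=\Tr_\pi\big(\omega(v)\big)=(\deg\pi)\,\phi .
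\]
Hence $\phi$ depends only on $t$, which means that $\epsilon(\omega)=0$. As $\omega$ was arbitrary, $m=0$. This contradicts (\ref{dk}).

\medskip

\textit{Step 3: $k\le2$.} In the expected codimension of the splitting type of $M$, we keep only the pairs involving the first or the second summand. Using $c_2\le1$, we find
\begin{equation}\label{mag}
g\ \ge\ \sum_{i\ge2}(k+c_i)+\sum_{i\ge3}(c_i-c_2-1)\ \ge\ (d-1)k+2h-2d+3 .
\end{equation}
Since $2h\ge2u-2k\ge g+3-2k$, this gives $(d-3)(k-2)\le0$. As $d\ge4$, we have $k\le2$.

\medskip

\textit{Step 4: conclusion.} By Riemann--Roch, $h=g-\delta+k$, so (\ref{mag}) becomes
\[
2\delta\ge g+(d+1)k-2d+3 .
\]
If $k=2$, then $2\delta\ge g+5$, and (\ref{dk}) gives $(g+5)^2<256g$. If $k=1$, then $2\delta\ge g+4-d$. Moreover $\delta\ge d$, because $M\otimes A^{-1}$ has a section. So $3\delta\ge g+4$, and (\ref{dk}) gives $(g+4)^2<288g$. Both inequalities fail for $g\ge280$.
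\end{proof}

\begin{rmk}
The bound on the genus is used only in Step 4. For $d=3$, inequality (\ref{mag}) reads $2(h+k)\le g+3$. So Brill--Noether general trigonal fibres give $u_f\le\frac{g+3}{2}$, which is the conjectured bound when $g$ is even.
\end{rmk}

\begin{rmk}\label{limits}
The proof uses only closed forms near a fibre, so it does not distinguish $q_f$ from $u_f$. The bound $u_f\le\frac g2+1$ fails for some families of cyclic covers whose unitary summand has infinite monodromy \cite{CD,Lu}. A proof of Conjecture \ref{conj} for all fibres must therefore use more than this local information.
\end{rmk}

\section{Two further applications}

In both proofs $C$ is a very general fibre. By Lemma \ref{spread} and Proposition \ref{key}, if $u>\frac{g+1}{2}$, then the quotient $M$ of $E$ by any line subbundle of positive degree satisfies
\begin{equation}\label{quot}
0<(\deg M)^2<32\,g\,\big(h^0(M)-1\big).
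\end{equation}

\begin{proof}[Proof of Theorem \ref{nets}]
Put $p=\lfloor\frac{g-3}{2}\rfloor$ and assume that $u>\frac g2+1$. Then $g-u\le p$ and $u\ge p+3$. Let $A$ be a pencil computing the gonality $d$ of $C$.

The divisor $D$ of Remark \ref{recover} has Clifford index at most $p$. By hypothesis, either $|D|$ or its residual series is a pencil, so $d\le p+2$. If $2d\le p+4$, then $A^2$ has $h^0\ge3$, $h^1\ge3$ and Clifford index at most $2d-4\le p$, which is excluded. So $2d\ge p+5$. Hence $4d\ge g+6$, and the integer $n=p+3-d$ satisfies
\[
n\ge1,\qquad4n\le2p+2<g .
\]

The bundle $F=E\otimes A^{-1}$ has degree $2g-2-2d$, and $h^0(F)\ge n+1$ by Lemma \ref{trick}. We claim that some non-zero section of $F$ vanishes on a divisor of degree $n$. Let $F^{[n]}$ be the bundle of rank $2n$ on the symmetric product $C^{(n)}$ with fibre $H^0(F_{|Z})$ at $Z$. If the claim fails, $F^{[n]}$ has a trivial subbundle of rank $n+1$, and so $c_n(F^{[n]})=0$.

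For a line bundle $P$, the total Chern class of $P^{[n]}$ is $(1-x)^{n+g-1-\deg P}\,e^{\theta/(1-x)}$, where the standard classes $x$ and $\theta$ satisfy $x^{n-i}\theta^i=g!/(g-i)!$ \cite[Chapter VIII]{ACGH}. Writing $F$ as an extension of line bundles gives $c(F^{[n]})=(1-x)^{2n+2d}\,e^{2\theta/(1-x)}$. So $c_n(F^{[n]})$ is the coefficient of $x^n$ in
\[
(1-x)^{2n+2d}\left(1+\frac{2x}{1-x}\right)^g=(1-x)^{2p+6-g}(1+x)^g .
\]
The exponent $2p+6-g$ is $2$ or $3$. Since $4n<g$, we have $\binom gi>3\binom g{i-1}$ for $1\le i\le n$. The coefficient is therefore positive, which proves the claim.

Thus $E$ has a line subbundle $L$ of degree at least $d+n=p+3$. By (\ref{sections}) its Clifford index is at most $p$, so $h^0(L)\ge3$. By hypothesis, its quotient $M$ has $h^0(M)\le2$. Now (\ref{quot}) shows that $h^0(M)=2$ and $d^2\le(\deg M)^2<32g$. This gives $(g+6)^2<512g$, which fails for $g\ge500$.
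\end{proof}

\begin{proof}[Proof of Theorem \ref{orig}]
Assume that $u\ge\frac g2+1$. The curve $C$ has no pencil of degree less than $\frac g2+1$, so $N$ is complete and base-point-free. Moreover $(\frac g2+1)^2>32g$ for $g\ge124$. So by (\ref{quot}), the quotient of $E$ by any line subbundle of positive degree has $h^0\ge3$.

By Lemma \ref{trick}, $N$ is contained in a line subbundle $L\subset E$, with quotient $M$. The hypothesis and (\ref{sections}) give
\[
h^0(L)\,h^0(M)\le g\le2\big(h^0(L)+h^0(M)\big)-4,
\]
and hence $(h^0(L)-2)(h^0(M)-2)\le0$. It follows that $h^0(L)=2$ and $h^0(M)\ge\frac g2$. By Riemann--Roch, $L=N$ and $h^0(M)=\frac g2$. Equality then holds throughout (\ref{sections}), so all sections of $M=\omega_C\otimes N^{-1}$ lift to $E$.

The extension $0\to N\to E\to M\to0$ has its class in $H^1(N\otimes M^{-1})=H^0(M^2)^\vee$. Since its coboundary map vanishes, this class annihilates the image of $\Sym^2H^0(M)$. By hypothesis that image is all of $H^0(M^2)$, so the extension splits. Then $M$ is a subbundle of $E$ of positive degree whose quotient $N$ has $h^0=2$, a contradiction.
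\end{proof}

\end{document}
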